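\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Jm}{J_{\mathrm{min}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Minimal solutions to the extended Fisher-Kolmogorov P.D.E.]{Classification of bounded minimal solutions to the extended Fisher-Kolmogorov P.D.E. in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smyrnelis constructed minimal double layers for the extended Fisher-Kolmogorov system when the minimal heteroclinics satisfy a separation condition. We prove that, after a rigid motion, every nonconstant bounded minimal solution in the plane is a heteroclinic or a double layer. Its interface lies in a strip, and its limiting heteroclinics share the same barycentre. No nondegeneracy of the heteroclinics is assumed. For sufficiently smooth potentials, the separation condition turns out to be necessary and sufficient for the existence of a two-dimensional bounded minimal solution. For the Allen-Cahn potential, we show that the minimal heteroclinic is unique up to translations for all $\beta>0$, so that all bounded minimal solutions in the plane are one-dimensional.
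\end{abstract}

\maketitle

\section{Introduction and Statements}

This paper deals with the extended Fisher-Kolmogorov system
\begin{equation}\label{pde}
\Delta^2u-\beta\Delta u+\nabla W(u)=0,\qquad u:\R^2\to\R^m,\quad m\geq1,\quad\beta>0,
\end{equation}
for a potential such that
\begin{subequations}\label{hyp}
\begin{gather}
W\in C^2(\R^m;[0,\infty))\text{ vanishes at exactly two points }a^-,a^+,\\
\nabla^2W(a^-)\text{ and }\nabla^2W(a^+)\text{ are positive definite},\\
\liminf_{|u|\to\infty}W(u)>0.
\end{gather}
\end{subequations}
Points of the plane are written $z=(t,x)$, and $B_R(z)$ is an open disc. The energy associated with \eqref{pde} is
\[
E_\Omega(u)=\int_\Omega\mathcal E(u),\qquad \mathcal E(u)=\frac12|\nabla^2u|^2+\frac\beta2|\nabla u|^2+W(u).
\]
A solution $u\in C^4(\R^2;\R^m)$ is \emph{minimal} if $E_{\supp\phi}(u)\leq E_{\supp\phi}(u+\phi)$ for all $\phi\in C_0^2(\R^2;\R^m)$.

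For maps of one variable, the energy reduces to the action
\[
J_I(v)=\int_Ij(v),\qquad j(v)=\frac12|v''|^2+\frac\beta2|v'|^2+W(v).
\]
Let $\Jm$ be the infimum of $J_\R$ among the $H^2_{\rm loc}$ maps tending to $a^\pm$ at $\pm\infty$, and let $F$ be the set of minimizers, called \emph{minimal heteroclinics}. By \cite{S18}, $F$ is not empty, and each $e\in F$ converges exponentially to $a^\pm$, with exponentially decaying derivatives up to order four. If $e\in F$ and $|\nu|=1$, then $e(z\cdot\nu)$ is a one-dimensional minimal solution.

Two-dimensional minimal solutions were found by Smyrnelis under the \emph{separation condition}
\begin{equation}\label{sep}
F=F^-\cup F^+,\qquad F^\pm\neq\varnothing,\qquad d(F^-,F^+)>0,
\end{equation}
where $d$ is the $L^2(\R;\R^m)$ distance. He proved \cite[Theorem 1.1]{S} that \eqref{hyp} and \eqref{sep} yield a minimal solution with
\begin{equation}\label{old}
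\lim_{t\to\pm\infty}d(u(t,\cdot),F^\pm)=0,\qquad \lim_{x\to\pm\infty}u(t,x)=a^\pm\ \text{ locally uniformly in }t.
\end{equation}
As $F^\pm$ are invariant under translations, \eqref{old} allows the interface to drift to infinity, and does not provide any limit of $u(t,\cdot)$. The theorem also leaves open whether \eqref{sep} is necessary, and whether there are minimal solutions of another kind. These are the questions we address.

More is known for the system $\Delta u=\nabla W(u)$. Double layers were constructed by Alama, Bronsard and Gui \cite{ABG} under a symmetry assumption, and by Schatzman \cite{Sch} for spectrally nondegenerate heteroclinics; see also \cite{Al,MS}. Fusco \cite{Fu} classified the bounded planar minimizers that stay away from $a^-$ and $a^+$ in two opposite half-planes, when the minimal heteroclinics are finitely many up to translations and nondegenerate. He asked whether the half-plane assumption can be removed. When the heteroclinic is unique, Sandier and Sternberg \cite[Theorem 1.3]{SS} obtained the one-dimensional symmetry of minimizers with a two-phase blow-down. Recently, Geng \cite{Ge} classified the minimizers of a particular triple well potential.

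For the fourth order equation with $m=1$ and $W(u)=\frac14(u^2-1)^2$, the rigidity results known to us require $\beta\geq\sqrt8$, where comparison principles are available. In that range the heteroclinic is unique \cite{vdB,Kw}, and Bonheure and Hamel \cite{BH} proved the analogue of Gibbons' conjecture. The uniqueness of the minimal heteroclinic for general $\beta$ is recorded as an open problem in \cite{S}.

Following \cite{S}, we regard $u$ as an orbit $U(t)=u(t,\cdot)$. Fix a smooth map $\ee_0$ equal to $a^\pm$ for $\pm x\geq1$. We work in $\X=\ee_0+H^2(\R;\R^m)$, write $\|\cdot\|$ for the $H^2$ norm, and give $F$ the topology of $\X$. The \emph{effective potential} $\WW=J_\R-\Jm$ is nonnegative on $\X$, with zero set $F$. For $V\in C^2(I;\X)$ we set
\[
\JJ_I(V)=\int_I\Big[\frac12\|V''\|_{L^2}^2+\frac\beta2\|V'\|_{L^2}^2+\|\partial_xV'\|_{L^2}^2+\WW(V)\Big]\dd t,
\]
so that $E_{I\times\R}(u)=\JJ_I(U)+\Jm|I|$. Every minimal heteroclinic has exactly one translate in
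\[
F_0=\Big\{e\in F:\ \int_\R x\,j(e)\,\dd x=0\Big\}.
\]
We call a solution $u$ \emph{layered} if it has the following two properties.
\begin{itemize}
\item[(L1)] There are $C,k>0$ such that, for \emph{all} $t\in\R$ and $\pm x\geq0$,
\[
|u(t,x)-a^\pm|+\sum_{i=1}^4|\nabla^iu(t,x)|\leq C\exp(-k|x|).
\]
\item[(L2)] $\JJ_\R(U)<\infty$, the orbit $U(\R)$ is relatively compact in $\ee_0+H^4$, and $\|U'(t)\|+\|U''(t)\|\to0$ as $|t|\to\infty$. The sets $\omega^\pm$ of limit points of $U(t)$ as $t\to\pm\infty$ are nonempty compact connected subsets of $F_0$.
\end{itemize}

\begin{theorem}\label{th1}
Assume \eqref{hyp}, and let $u$ be a nonconstant bounded minimal solution of \eqref{pde}. Then, after a rigid motion of the plane, $u$ is layered. Moreover:
\begin{itemize}
\item[(i)] If $\omega^-\cap\omega^+\neq\varnothing$, or if $W\in C^{4m-2}$ and $\omega^-,\omega^+$ lie in the same connected component of $F$, then $u(t,x)=e(x)$ for some $e\in F_0$.
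\item[(ii)] If $F_0$ is totally disconnected (for instance finite or countable), or if $W$ is real analytic, there are $e^\pm\in F_0$ such that $\|u(t,\cdot)-e^\pm\|_{H^4}\to0$ as $t\to\pm\infty$.
\end{itemize}
\end{theorem}

Since both $e^-$ and $e^+$ belong to $F_0$, their relative shift is explicitly determined. The next result strengthens the theorem of \cite{S} under the same hypotheses, and gives its converse.

\begin{theorem}\label{th2}
Assume \eqref{hyp}.
\begin{itemize}
\item[(i)] If \eqref{sep} holds, then \eqref{pde} has a layered minimal solution with $\omega^\pm\subset F^\pm\cap F_0$.
\item[(ii)] If $W\in C^{4m-2}$ and $F$ admits no decomposition \eqref{sep}, then the bounded minimal solutions of \eqref{pde} are $a^-$, $a^+$ and the maps $e(z\cdot\nu)$ with $e\in F$, $|\nu|=1$.
\end{itemize}
\end{theorem}

For $m=1$, part (ii) needs no regularity beyond \eqref{hyp}. For the standard potential we can decide which alternative occurs.

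\begin{theorem}\label{th3}
Let $m=1$, $W(u)=\frac14(u^2-1)^2$ and $\beta>0$. Then the minimal heteroclinic $e$ is unique up to translations. The bounded minimal solutions of \eqref{pde} are $\pm1$ and the functions $e(z\cdot\nu-s)$ with $|\nu|=1$, $s\in\R$.
\end{theorem}

We do not claim that the exponent $4m-2$ is optimal, nor that $\omega^\pm$ are single points outside the cases of Theorem \ref{th1} (ii).

The main step is to confine the interface to a strip. A blow-down argument, of the kind used in $\Gamma$-convergence \cite{FM,HPS}, shows that the interface is flat at all large scales. The Airy potential of the stress-energy tensor is then asymptotic to one affine function in each phase, and the interface has to stay near the line where these two functions agree. For second order systems this potential appears in \cite{S15}, and moment identities like the one that fixes our barycentre appear in \cite{Gui,Ge}. The necessity of \eqref{sep} rests on a Sard type argument, adapted from the work of Sorrentino \cite{So} and of Fathi, Figalli and Rifford \cite{FFR} on the Mather quotient. Theorem \ref{th3} combines a fourth order Picone inequality (cf. \cite{Du}) with explicit bounds on the oscillating tail of $e$.

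\section{Properties of the effective potential $\WW$ and the set $F$}

We use three facts from \cite[Lemmas 2.1, 2.3 and 2.4]{S}.
\begin{itemize}
\item[(F1)] Maps tending to $a^\pm$ at $\pm\infty$, with action below a given constant, are uniformly bounded.
\item[(F2)] After suitable translations, any sequence in $F$ has a subsequence converging in $\X$ to an element of $F$.
\item[(F3)] If the sequence is bounded in $\ee_0+L^2$, no translations are needed.
\end{itemize}
Also, if $(v_n,v_n')$ tends to $(a^-,0)$ at one endpoint of an interval $I_n$ and to $(a^+,0)$ at the other, then
\begin{equation}\label{oned}
\liminf_{n\to\infty}J_{I_n}(v_n)\geq\Jm.
\end{equation}
Indeed, cubic polynomials on two unit intervals join $v_n$ to the constants $a^\pm$ at cost $o(1)$.

\begin{lemma}\label{lconn}
$F$ admits a decomposition \eqref{sep} if and only if it is disconnected. The sets $F^\pm$ in \eqref{sep} are invariant under translations.
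\end{lemma}

\begin{proof}
Condition \eqref{sep} gives a partition of $F$ into two nonempty closed sets. Conversely, let $F^\pm$ be any such partition. The translates of a heteroclinic form a $C^1$ curve in $\X$, so $F^\pm$ are invariant. Suppose that $e_n^\pm\in F^\pm$ and $d(e_n^-,e_n^+)\to0$. By (F2) we may assume that $e_n^-\to e$ in $\X$. By (F3), a subsequence of $e_n^+$ also tends to $e$. Thus $e\in F^-\cap F^+$, a contradiction.
\end{proof}

Since $H^2\subset L^2\cap L^\infty$, the function $\WW$ is of class $C^l$ ($l\geq2$), or analytic, whenever $W$ is. Its first two derivatives are bounded on bounded sets. Taylor's formula at $v-\nabla\WW(v)/C$, together with $\WW\geq0$, gives $\|\nabla\WW\|^2\leq2C\WW$ on such sets. Hence
\begin{equation}\label{lip}
\sqrt\WW\text{ is Lipschitz on bounded subsets of }\X.
\end{equation}
For $v,w\in\X$, let $\DD(v,w)$ be the infimum of $\JJ_I(V)$ over all compact intervals $I$, and all $V\in C^2(I;\X)$ equal to $v$ near the left endpoint and to $w$ near the right one. This is a finite pseudodistance on $\X$.

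\begin{lemma}\label{lpath}
Let $B$ be a ball of $\X$, and let $v,w$ be joined in $B$ by a path of length at most $L$ on which $\WW\leq\epsilon^2$. Then $\DD(v,w)\leq C_B\epsilon(L+\epsilon)$. If $v\in F$, then also $\DD(v,w)\leq C_B\epsilon L$ and $\DD(v,w)\leq C_B\|v-w\|^2$.
\end{lemma}

\begin{proof}
We may assume $\epsilon>0$. Run through the path at speed $\epsilon$, extend it by constants, and convolve it with a fixed mollifier supported in $[-1,1]$. The resulting map $V$ stays within distance $\epsilon$ of the path, and $\|V'\|+\|V''\|\leq C\epsilon$. By \eqref{lip}, $\WW(V)\leq C\epsilon^2$. Its action on an interval of length $L/\epsilon+3$ gives the first bound. If $v\in F$, then \eqref{lip} allows us to replace $\epsilon$ by $\min(\epsilon,CL)$. This gives the second bound and, for a straight segment, the third.
\end{proof}

The following lemma is a weak form of a result of A. P. Morse \cite{Mo}. We include its short proof.

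\begin{lemma}\label{lmorse}
Let $O\subset\R^n$ be open, $Z\subset O$, and let $r\geq0$ be an integer. There are countably many closed balls $B_i$ of dimension at most $n$, maps $\psi_i\in C^1(B_i;O)$ and sets $Y_i\subset B_i$, with $Z=\bigcup_i\psi_i(Y_i)$, such that every $f\in C^r(O)$ vanishing on $Z$ satisfies
\[
|f(\psi_i(y'))|\leq C_{f,i}|y-y'|^r,\qquad\forall y\in Y_i,\ \forall y'\in B_i.
\]
\end{lemma}

\begin{proof}
We argue by induction on $n+r$, the cases $n=0$ and $r=0$ being trivial. Let $Z^*$ be the set of points of $Z$ at which all such $f$ have zero gradient. Apply the case $(n,r-1)$ to $Z^*$ and to the partial derivatives of $f$. Integrating the derivative of $f\circ\psi_i$ along $[y,y']$ gives the estimate for the pieces covering $Z^*$.

Near a point of $Z\setminus Z^*$, the set $Z$ lies in a hypersurface with a $C^r$ parametrization $\sigma$. Apply the case $(n-1,r)$ to $\sigma^{-1}(Z)$, and compose with $\sigma$. Countably many such neighbourhoods cover $Z\setminus Z^*$.
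\end{proof}

\begin{lemma}\label{lsard}
If $W\in C^{4m-2}$, then $\DD$ vanishes on each connected component of $F$.
\end{lemma}

\begin{proof}
Fix $e_*\in F$ and set $g=\DD(e_*,\cdot)$ on $F$. By Lemma \ref{lpath}, $g$ is continuous and invariant under translations. It suffices to prove that $g(F)$ has measure zero, since $g$ maps the component of $e_*$ onto an interval containing $0$. As $F$ is separable, we may work near a given $e\in F$.

The Hessian of $\WW$ at $e$ is the nonnegative form
\[
h\mapsto\int_\R\big[|h''|^2+\beta|h'|^2+\nabla^2W(e)(h,h)\big].
\]
It is a compact perturbation of a coercive form, hence Fredholm. Its kernel $N$ contains $e'$, and consists of the $H^4$ solutions of $h''''-\beta h''+\nabla^2W(e)h=0$. Choose $x_0$ such that $\nabla^2W(e)>0$ on $[x_0,\infty)$. If $h\in N$ and $h(x_0)=h'(x_0)=0$, testing the equation with $h$ on $[x_0,\infty)$ shows that $h$ vanishes there, and therefore everywhere. Thus $\dim N\leq2m$.

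Set $n=2m-1$ and $r=4m-3=2n-1$, and let $\mathcal S=\{v\in\X:\langle v-e,e'\rangle_{L^2}=0\}$. By the intermediate value theorem, every element of $F$ close to $e$ has a translate in $\mathcal S$ close to $e$. The Hessian of $\WW|_{\mathcal S}$ at $e$ has a kernel of dimension $\dim N-1\leq n$. The Lyapunov-Schmidt reduction gives a $C^r$ map $\gamma$, from a neighbourhood $O$ of $0$ in this kernel into $\mathcal S$, whose image contains all critical points of $\WW|_{\mathcal S}$ near $e$. In particular it contains all points of $F\cap\mathcal S$ near $e$.

Apply Lemma \ref{lmorse} to $Z=\gamma^{-1}(F)$ and $f=\WW\circ\gamma$. For $y,y'\in Y_i$, the path $\gamma\circ\psi_i([y,y'])$ has length at most $C|y-y'|$, and $\WW\leq C|y-y'|^r$ on it. Lemma \ref{lpath} shows that $g_i=g\circ\gamma\circ\psi_i$ satisfies
\[
|g_i(y)-g_i(y')|\leq C|y-y'|^{1+r/2}=C|y-y'|^{n+1/2}.
\]
Covering $B_i$ by $O(\rho^{-n})$ cubes of side $\rho$, we find that $g_i(Y_i)$ has outer measure $O(\rho^{1/2})$. Letting $\rho\to0$ completes the proof.
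\end{proof}

\section{Properties of bounded minimal solutions}

In this section and the next, $u$ is a bounded minimal solution, and constants may depend on $u$. Interior $L^p$ and Schauder estimates give $\|u\|_{C^{4,1/2}(\R^2)}<\infty$. Fix $0<\delta<|a^+-a^-|/4$ so small that $W(v)$ is comparable to $|v-a^\pm|^2$ for $|v-a^\pm|\leq\delta$. The two phases and the interface are
\[
\Omega^\pm=\{|u-a^\pm|<\delta\},\qquad\Gamma=\R^2\setminus(\Omega^-\cup\Omega^+).
\]
A connected set that misses $\Gamma$ lies in a single phase. Since $u$ is bounded and Lipschitz, there is $\eta_0>0$ such that $E_{B_1(z)}(u)\geq\eta_0$ for all $z\in\Gamma$.

\begin{lemma}\label{lest}
There are $c,C,k>0$ such that, for $z\in\R^2$ and $R\geq1$:
\begin{itemize}
\item[(i)] $E_{B_R(z)}(u)\leq CR$, and $E_{B_R(z)}(u)\geq cR$ if $z\in\Gamma$;
\item[(ii)] $\displaystyle\min_\pm|u(z)-a^\pm|^2+\sum_{i=1}^4|\nabla^iu(z)|^2\leq CE_{B_2(z)}(u)$;
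\item[(iii)] $E_{B_2(z)}(u)\leq C\exp(-2k\dist(z,\Gamma))$.
\end{itemize}
In particular, $\Gamma=\varnothing$ only if $u\equiv a^-$ or $u\equiv a^+$.
\end{lemma}

\begin{proof}
All discs are centred at $z$. For $\rho\geq1$, let $A_\rho=B_{\rho+1}\setminus\overline B_\rho$. Let $\chi$ be a cut-off function equal to $0$ on $B_\rho$ and to $1$ outside $B_{\rho+1}$, with $C^2$ norm bounded independently of $\rho$. Comparing $u$ with $a^++\chi(u-a^+)$ gives the upper bound in (i). If $A_\rho$ misses $\Gamma$, then $|u-a|<\delta$ on $A_\rho$ for one of the wells $a$, and comparison with $a+\chi(u-a)$ gives
\begin{equation}\label{cacc}
E_{B_\rho}(u)\leq C_1E_{A_\rho}(u).
\end{equation}

Let $z\in\Gamma$. If $A_\rho$ meets $\Gamma$, the energy in $B_{\rho+2}\setminus B_{\rho-1}$ is at least $\eta_0$. Otherwise it is at least $\eta_0/C_1$, by \eqref{cacc}. Summing over $\rho=1,4,7,\dots$ completes (i).

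If $B_R$ misses $\Gamma$, then \eqref{cacc} reads $E_{B_\rho}(u)\leq\frac{C_1}{1+C_1}E_{B_{\rho+1}}(u)$ for $\rho\leq R-1$. Iterating and using (i), we obtain (iii).

If $B_1$ meets $\Gamma$, (ii) holds because $E_{B_2}(u)\geq\eta_0$. Otherwise $\|u-a\|^2_{L^2(B_1)}\leq CE_{B_1}(u)$ for one of the wells $a$. Then (ii) follows from interior estimates for $u-a$, since $|\nabla W(u)|\leq C|u-a|$ and $|\nabla(\nabla W(u))|\leq C|\nabla u|$.
\end{proof}

\begin{lemma}\label{lflat}
Let $z_n\in\Gamma$ and $R_n\to\infty$. Along a subsequence, there is a unit vector $\nu$ such that:
\begin{itemize}
\item[(i)] the measures $\mu_n(S)=R_n^{-1}E_{z_n+R_nS}(u)$ converge weakly to $\Jm$ times the length measure on the line $\nu^\perp$;
\item[(ii)] for every compact set $S\subset\{y:\pm y\cdot\nu>0\}$, we have $z_n+R_nS\subset\Omega^\pm$ for large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
We use standard facts on sets of finite perimeter \cite{AFP,Giu}.

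\emph{Compactness.} By Lemma \ref{lest} (i), we may assume that $\mu_n\rightharpoonup\mu$, and $0\in\supp\mu$. Set $u_n(y)=u(z_n+R_ny)$. Let $\zeta:\R^m\to[0,1]$ be smooth, equal to $0$ within distance $\delta$ of $a^-$, and to $1$ within distance $\delta$ of $a^+$. Since $|\nabla\zeta(u)|\leq C\one_\Gamma\leq C'\mathcal E(u)$ and $u$ is Lipschitz, the sequence $\zeta(u_n)$ is bounded in $BV_{\rm loc}$. Moreover $\mathcal E(u)(z_n+R_n\cdot)\to0$ in $L^1_{\rm loc}$. Thus, along a subsequence,
\begin{equation}\label{ae}
u_n\to a^+\one_P+a^-\one_{\R^2\setminus P},\qquad(\nabla u)(z_n+R_n\cdot)\to0\qquad\text{a.e.},
\end{equation}
for a set $P$ of locally finite perimeter.

\emph{Lower bound.} For a unit vector $\xi$, the density $\mathcal E(u)$ dominates the action density of the restriction of $u$ to any line parallel to $\xi$. On almost every such line, \eqref{ae} holds almost everywhere. By \eqref{oned}, each segment whose endpoints satisfy \eqref{ae} with different wells carries, before rescaling, an action at least $\Jm-o(1)$. Fubini's theorem, Fatou's lemma and the slicing formula for $BV$ functions give $\mu(\overline S)\geq\Jm|D_\xi\one_P|(S)$ for bounded open sets $S$. Hence $\mu\geq\Jm|D_\xi\one_P|$. Taking the supremum of the densities over a countable dense set of directions, we get
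\begin{equation}\label{lower}
\mu\geq\Jm|D\one_P|.
\end{equation}

\emph{Upper bound.} Let $P'$ be a set of locally finite perimeter with $P'\triangle P\Subset B_\rho=B_\rho(0)$, and let $\rho'>\rho$. Let $P''$ be a smooth bounded open set, and let $v$ be a smooth map equal to $a^\pm$ near $\pm\infty$. Let $w_n$ be the composition of $v$ with the signed distance to $z_n+R_n\partial P''$, taken positive inside. The Hessian of this distance is $O(1/R_n)$ in the transition layer, so
\[
\limsup_{n\to\infty} R_n^{-1}E_{B_{\rho'R_n}(z_n)}(w_n)\leq J_\R(v)\,|D\one_{P''}|(\overline B_{\rho'}).
\]
Between the radii $\rho R_n$ and $\rho'R_n$ there are $\lfloor(\rho'-\rho)R_n\rfloor$ disjoint annuli of unit width centred at $z_n$. By averaging and \eqref{ae}, one of them, $A$, satisfies
\[
\frac1{R_n}\int_A\big[\mathcal E(u)+\mathcal E(w_n)+|u-w_n|\big]\leq\frac{C}{\rho'-\rho}\,|(P'\triangle P'')\cap B_{\rho'}|+o(1).
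\]
Interpolate across $A$, by a cut-off function, between $w_n$ inside and $u$ outside. On $A$, the resulting energy density is at most a constant times the integrand above, the constant being independent of $n$ and $P''$. By minimality,
\[
\mu(B_\rho)\leq J_\R(v)\,|D\one_{P''}|(\overline B_{\rho'})+\frac{C_v}{\rho'-\rho}\,|(P'\triangle P'')\cap B_{\rho'}|.
\]
Let $P''\to P'\cap B_{2\rho'}$ in measure, with convergence of the perimeters. Then let $J_\R(v)\to\Jm$ and $\rho'\downarrow\rho$. We obtain $\mu(B_\rho)\leq\Jm|D\one_{P'}|(\overline B_\rho)$.

\emph{Conclusion.} Only countably many circles $\partial B_\rho$ carry mass. So the last inequality and \eqref{lower} show that $P$ minimizes perimeter in $\R^2$ and, taking $P'=P$, that $\mu=\Jm|D\one_P|$. Since $0\in\supp\mu$, the set $P$ is a half-plane $\{y\cdot\nu>0\}$. This proves (i). In (ii) we may assume that $S$ is a rectangle. By (i) and the lower bound in Lemma \ref{lest} (i), $z_n+R_nS$ misses $\Gamma$ for large $n$, and \eqref{ae} identifies its phase.
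\end{proof}

\section{Proof of Theorem \ref{th1}}

\begin{proof}[The interface lies in a strip]
Adding the biharmonic stress-energy tensor (cf. \cite{LMO}), with the appropriate sign, to the usual second order one, we define
\begin{multline*}
T_{il}=\Big(W(u)+\frac\beta2|\nabla u|^2-\frac12|\Delta u|^2-\nabla u\cdot\nabla\Delta u\Big)\delta_{il}\\
-\beta u_i\cdot u_l+u_i\cdot\Delta u_l+u_l\cdot\Delta u_i,\qquad i,l\in\{t,x\}.
\end{multline*}
This tensor is symmetric, and $\sum_l\partial_lT_{il}=u_i\cdot(\Delta^2u-\beta\Delta u+\nabla W(u))=0$. We also record that
\begin{equation}\label{Ttt}
T_{tt}=j(u(t,\cdot))-\frac\beta2|u_t|^2-\frac12|u_{tt}|^2+u_t\cdot\Delta u_t-\partial_x(u_x\cdot\Delta u).
\end{equation}
By Poincar\'e's lemma there is $\Phi\in C^3(\R^2)$ with $\Phi_{xx}=T_{tt}$, $\Phi_{tx}=-T_{tx}$ and $\Phi_{tt}=T_{xx}$. Lemma \ref{lest} gives
\begin{equation}\label{hess}
|\nabla^2\Phi(y)|\leq C\exp(-k\dist(y,\Gamma)).
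\end{equation}
Let $\ell_p(y)=\Phi(p)+\nabla\Phi(p)\cdot(y-p)$.

Arguing by contradiction with Lemma \ref{lflat}, we find $R_0\geq1$ with the following property. For all $z\in\Gamma$ and $R\geq R_0$, there is a unit vector $\nu(z,R)$ such that
\begin{equation}\label{flat}
\{y\in B_{4R}(z):\ \pm(y-z)\cdot\nu(z,R)\geq R/10\}\subset\Omega^\pm.
\end{equation}
For such $z$ and $R$, set
\[
S^\pm(z,R)=\{p:\ |p-z|\leq3R,\ B_{R/2}(p)\subset\Omega^\pm\}.
\]
If $p\in S^\pm(z,R)$, then $B_{R/2}(p)$ misses $\Omega^\mp$, and \eqref{flat} forces $\pm(p-z)\cdot\nu(z,R)\geq2R/5$. By \eqref{flat} again, the convex hull of $S^\pm(z,R)$ is at distance at least $R/4$ from $\Gamma$. Integrating \eqref{hess} along a segment, we obtain
\begin{equation}\label{chain}
|\ell_p(y)-\ell_{p'}(y)|\leq CR(R+|y-z|)\exp(-kR/4),\qquad p,p'\in S^\pm(z,R),\ y\in\R^2.
\end{equation}
If $z'\in\Gamma$ and $|z-z'|\leq R\leq R'\leq2R$, then $S^\pm(z,R)$ and $S^\pm(z',R')$ both contain $z'\pm R'\nu(z',R')$. We can therefore sum \eqref{chain} over dyadic scales. This gives two affine functions $\ell^\pm$, independent of $z$ and $R$, such that
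\begin{equation}\label{aff}
|\ell_p(y)-\ell^\pm(y)|\leq CR(R+|y-z|)\exp(-kR/4),\qquad p\in S^\pm(z,R),\ y\in\R^2.
\end{equation}
Take $R=R_0$ and $y=z$. Since $|\ell_p(z)-\Phi(z)|\leq CR_0^2$, we conclude that
\begin{equation}\label{strip}
|\ell^+-\ell^-|\leq C\quad\text{on }\Gamma.
\end{equation}

We now show that $\ell^+-\ell^-$ is not constant. Assume $0\in\Gamma$, and apply Lemma \ref{lflat} with $z_n=0$. The relation $\nabla^2\Phi=(\operatorname{tr}T)\mathrm{Id}-T$ is invariant under rotations, so we may suppose that $\nu=(0,1)$. Let $Q_n=(-R_n,R_n)^2$. For large $n$, the sides $\{x=\pm R_n\}$ of $Q_n$ lie in $S^\pm(0,R_n)$. On these sides $(u,\nabla u)\to(a^\pm,0)$ and $\nabla\Phi\to\nabla\ell^\pm$ uniformly, by Lemma \ref{lest} and \eqref{aff}. In particular,
\begin{equation}\label{force}
\int_{Q_n}T_{tt}=\int_{Q_n}\Phi_{xx}=2R_n\,\partial_x(\ell^+-\ell^-)+o(R_n).
\end{equation}
On the other hand, $E_{Q_n}(u)=2R_n\Jm+o(R_n)$, while by \eqref{oned} each slice $\{t=\mathrm{const}\}$ of $Q_n$ has action at least $\Jm-o(1)$, uniformly in $t$. Hence
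\[
\int_{Q_n}j(u(t,\cdot))=2R_n\Jm+o(R_n),\qquad\int_{Q_n}\big(|u_t|^2+|u_{tt}|^2\big)=o(R_n).
\]
Lemma \ref{lest} (i) and (ii) give $\int_{Q_n}|\Delta u_t|^2=O(R_n)$. So \eqref{Ttt} and the Cauchy-Schwarz inequality yield $\int_{Q_n}T_{tt}=2R_n\Jm+o(R_n)$. Comparing with \eqref{force}, we get $\partial_x(\ell^+-\ell^-)=\Jm>0$.

By \eqref{strip}, after a rotation, $\Gamma\subset\{|x|\leq L\}$ for some $L$. Each half-plane $\{\pm x>L\}$ lies in a single phase, and both phases contain arbitrarily large discs. After a further rotation by $\pi$ if necessary, $\{\pm x>L\}\subset\Omega^\pm$. Now (L1) follows from Lemma \ref{lest}.
\end{proof}

\begin{proof}[The limit sets and their barycentre]
By (L1) and the $C^{4,1/2}$ bound, $U\in C^2(\R;\X)$, and $U,U',U''$ are uniformly continuous. Their ranges are relatively compact in $\ee_0+H^4$, $H^2$ and $H^2$ respectively. For a bounded interval $I$, the energy $E_{I\times\R}$ is continuous on $u+H^2(\R^2;\R^m)$. By density, minimality therefore implies
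\begin{equation}\label{minU}
\JJ_I(U)\leq\JJ_I(V)\quad\text{whenever $V\in C^2(\R;\X)$ and $V=U$ outside $I$.}
\end{equation}
Take $V=e+\chi(t)(U-e)$ with $e\in F$, where $\chi=0$ on $[-s,s]$ and $\chi=1$ outside $[-s-1,s+1]$. Letting $s\to\infty$, we get $\JJ_\R(U)<\infty$. By uniform continuity, $\WW(U)$, $\|U'\|_{L^2}$ and $\|U''\|_{L^2}$ tend to $0$ as $|t|\to\infty$. By compactness, $\|U'\|+\|U''\|\to0$, and $\omega^\pm$ are nonempty compact connected subsets of $F$.

Let $M(t)=\int_\R xT_{tt}\,\dd x$. Since $T$ is divergence free, (L1) gives
\[
M'(t)=\int_\R T_{tx}\,\dd x,\qquad M''(t)=-\int_\R\partial_xT_{xx}\,\dd x=0.
\]
As $M$ is bounded, it is constant. If $|t_n|\to\infty$ and $U(t_n)\to e$, then \eqref{Ttt} and (L1) give
\[
M=\lim_{n\to\infty} M(t_n)=\int_\R x\,j(e)+\int_\R e'\cdot e''=\int_\R x\,j(e).
\]
Thus a single translation in $x$ brings both $\omega^-$ and $\omega^+$ into $F_0$. This proves (L2).
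\end{proof}

\begin{proof}[Proof of (i)]
Set $\eta(t)^2=\sup_{|s-t|\leq1/4}\big[\|U'(s)\|^2+\|U''(s)\|^2+\WW(U(s))\big]$. We claim that
\begin{equation}\label{tail}
\JJ_{[t,\infty)}(U)\leq C\eta(t)^2+\DD(U(t),e^+),\qquad\forall t\in\R,\ \forall e^+\in\omega^+.
\end{equation}
Choose $t_n\to\infty$ with $U(t_n)\to e^+$. Fix a smooth function $\tau:[0,\frac14]\to[0,\frac14]$ with $\tau(s)=s$ near $0$ and $\tau=0$ near $\frac14$. For large $n$, we build a competitor on $[t,t_n]$ from four consecutive pieces:
\begin{itemize}
\item the path $s\mapsto U(t+\tau(s-t))$, which comes to rest at $U(t)$ and costs at most $C\eta(t)^2$;
\item a fixed, almost optimal path for $\DD(U(t),e^+)$;
\item the constant $e^+$ until time $t_n-1$, which costs nothing;
\item a cut-off interpolation from $e^+$ to $U$ on $[t_n-1,t_n]$, which costs $o(1)$.
\end{itemize}
Then \eqref{minU} gives \eqref{tail}.

Let $t\to-\infty$ along a sequence for which $U(t)\to e^-\in\omega^-$. By Lemma \ref{lpath}, we obtain $\JJ_\R(U)\leq\DD(e^-,e^+)$ for all $e^\pm\in\omega^\pm$. Under either assumption in (i), the right hand side vanishes for some choice of $e^\pm$; in the second case this is Lemma \ref{lsard}. Hence $U$ is constant.
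\end{proof}

\begin{proof}[Proof of (ii)]
If $F_0$ is totally disconnected, the connected sets $\omega^\pm$ are points. Assume now that $W$ is analytic. By symmetry it is enough to consider $t\to+\infty$.

The \L ojasiewicz-Simon inequality \cite{Si,Ch} states the following. If an analytic function $f$ on a Hilbert space has a Fredholm Hessian at a critical point $v_0$, then $\|\nabla f\|\geq c|f-f(v_0)|^{1-\theta}$ near $v_0$, for some $c>0$ and $\theta\in(0,\frac12]$. By compactness, $\|\nabla\WW\|\geq c\WW^{1-\theta}$ holds in a neighbourhood of $\omega^+$. There, along the gradient flow of $\WW$ in $\X$, the function $\WW^\theta$ decreases at least at rate $c\theta$ per unit length.

Consequently, for large $t$, the flow line starting from $U(t)$ stays in this neighbourhood, has length at most $C\WW(U(t))^\theta$, and ends at a point $\Pi(t)\in F$. The same bound on the remaining length, together with continuous dependence on initial data, shows that $\Pi$ is continuous. Fix $e^+\in\omega^+$. Since $e^+$ is a limit point of $\Pi(t)$, all the points $\Pi(t)$ lie in the component of $e^+$. By Lemma \ref{lsard}, $\DD(\Pi(t),e^+)=0$.

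Let $\epsilon_n^2=\JJ_{[n,n+1]}(U)$ and $I_n=\sum_{i\geq n}\epsilon_i^2$. The map $w=u_t$ is a weak solution of $\Delta^2w-\beta\Delta w+\nabla^2W(u)w=0$. Interior estimates bound its $H^4$ norm on $[n+\frac14,n+\frac34]\times\R$ by $C\epsilon_n$. Thus $\|U'\|+\|U''\|\leq C\epsilon_n$ on $[n+\frac14,n+\frac34]$, and \eqref{lip} gives $\eta(n+\frac12)\leq C\epsilon_n$. We use \eqref{tail} at $t=n+\frac12$, and apply Lemma \ref{lpath} to the flow line. For large $n$, this yields $I_n\leq C\epsilon_n^{1+2\theta}$. With $\alpha=1/(1+2\theta)<1$, it follows that, as long as $I_n>0$,
\[
\epsilon_n\leq C(I_n-I_{n+1})I_n^{-\alpha}\leq C'\big(I_n^{1-\alpha}-I_{n+1}^{1-\alpha}\big).
\]
Therefore $\int_0^\infty\|U'\|_{L^2}\,\dd t\leq C\sum_{n\geq0}\epsilon_n<\infty$. So $U(t)$ converges in $\ee_0+L^2$, and by compactness in $\ee_0+H^4$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

\begin{proof}[Sufficiency of the separation condition]
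Let $u$ be the minimal solution of \cite[Theorem 1.1]{S}. It satisfies \eqref{old}. It is obtained in \cite[Section 3]{S} from an orbit of finite action, so that
\begin{equation}\label{finite}
E_{I\times\R}(u)\leq\Jm|I|+C\quad\text{for every bounded interval }I.
\end{equation}
Each unit interval thus contains some $s$ with $J_\R(u(s,\cdot))\leq\Jm+C$. By (F1), these slices are uniformly bounded. By \eqref{finite} and the Poincar\'e and Sobolev inequalities, the oscillation of $u$ on unit squares is uniformly bounded too. Hence $u$ is bounded, and Theorem \ref{th1} applies.

Use Lemma \ref{lflat} with a fixed centre. The limit line is parallel to the strip containing $\Gamma$. By \eqref{finite}, its intersection with $\{|t|<1\}$ has length at most $2$, so it is the line $\{x=0\}$. The orientation is given by \eqref{old}. Therefore $u$ becomes layered after a translation in $x$ alone. This translation preserves $F^\pm$, and \eqref{old} and \eqref{sep} give $\omega^\pm\subset F^\pm$.
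\end{proof}

\begin{proof}[Necessity of the separation condition]
If $F$ admits no decomposition \eqref{sep}, it is connected by Lemma \ref{lconn}. By Theorem \ref{th1} (i), every nonconstant bounded minimal solution has the form $e(z\cdot\nu)$ with $e\in F$. By Lemma \ref{lest} (i), the constant ones are $a^\pm$. Conversely, these maps are minimal, as one sees by integrating along lines parallel to $\nu$.
\end{proof}

\section{Proof of Theorem \ref{th3}}

By Theorem \ref{th2} (ii), only the uniqueness of the minimal heteroclinic has to be proved. For $\kappa>0$, set $\mu_\kappa=\sqrt{\beta+2\kappa}$. Expanding the square shows that, for $y\in H^2(X,\infty)$,
\begin{multline}\label{square}
\int_X^\infty\big(y''^2+\beta y'^2+\kappa^2y^2\big)=\int_X^\infty(y''+\mu_\kappa y'+\kappa y)^2\\
+\big(\mu_\kappa y'^2+2\kappa yy'+\mu_\kappa\kappa y^2\big)(X).
\end{multline}
Let $G_\kappa$ solve $G''+\mu_\kappa G'+\kappa G=0$, $G(0)=0$, $G'(0)=1$. It decays exponentially, and
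\begin{equation}\label{G}
-\tfrac1{20}\leq\sqrt\kappa\,G_\kappa\leq1\quad\text{on }[0,\infty).
\end{equation}
Indeed, $G_\kappa'^2+\kappa G_\kappa^2$ is nonincreasing, so $\sqrt\kappa|G_\kappa|\leq1$. If $\beta\geq2\kappa$, then $G_\kappa\geq0$. Otherwise $G_\kappa(x)=b^{-1}\exp(-\mu_\kappa x/2)\sin bx$ with $0<b\leq\mu_\kappa/2$. A shift by $\pi/b$ then multiplies $|G_\kappa|$ by at most $\exp(-\pi)<\frac1{20}$.

\begin{proof}[The shape of a minimal heteroclinic]
Let $e\in F$. At any zero of $e$, the odd reflection of either half of $e$ is an admissible competitor. So both halves have action $\Jm/2$, and both reflections are minimizers, hence smooth. It follows that $e$ has only one zero, which we place at $0$, and that
\[
e(0)=e''(0)=0,\qquad e>0\text{ on }(0,\infty).
\]
Let $X\in(0,\infty]$ be the first point at which $e=1$, with $X=\infty$ if there is none.

Suppose that $X<\infty$, and set $p=e'(X)\geq0$ and $y=e-1$. Then $y''''-\beta y''+e(e+1)y=0$, so
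\begin{equation}\label{lam}
-e''(X)\,p=\int_X^\infty\big(y''^2+\beta y'^2+e(e+1)y^2\big).
\end{equation}
The right hand side is positive, by uniqueness for the Cauchy problem. Thus $p>0$, and $e''(X)=-\lambda p$ with $\lambda>0$. Moreover, $y$ minimizes the convex quadratic form in \eqref{lam} among the functions with value $0$ and slope $p$ at $X$. By \eqref{square},
\begin{equation}\label{K}
\lambda^2=\beta+2K,\quad\text{with } K>0,\quad\inf_{[X,\infty)}e(e+1)\leq K^2\leq\sup_{[X,\infty)}e(e+1).
\end{equation}

Whether or not $X$ is finite, $(e'')''-\beta e''=e-e^3\geq0$ on $(0,X)$. The maximum principle gives $e''\leq0$ on $(0,X)$. In particular $p_0:=e'(0)>0$ and $e'''(0)\leq0$. The function $g=\beta e'-e'''$ satisfies
\begin{equation}\label{ham}
g'=e^3-e,\qquad ge'=W(e)+\frac\beta2e'^2-\frac12e''^2.
\end{equation}
The second identity holds because its two sides have the same derivative and vanish at infinity.

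We claim that, if $X<\infty$,
\begin{equation}\label{claim}
g(X)=-Kp,\qquad\lambda p\leq\frac1{\sqrt2},\qquad\frac1{\sqrt2}<e<2\ \text{ on }[X,\infty).
\end{equation}
The first assertion follows from \eqref{K} and \eqref{ham}. On $[0,X]$ we have $g\leq g(0)$, so
\[
\big(\tfrac12e''^2-\tfrac\beta2e'^2\big)'=-ge''\leq-g(0)e''.
\]
We integrate over $[0,X]$, and use $g(0)p_0=\frac14+\frac\beta2p_0^2$ and $g(0)\geq\beta p_0\geq\beta p$. This gives the second assertion:
\[
\tfrac12\lambda^2p^2\leq\tfrac14+\tfrac\beta2p^2-g(0)p\leq\tfrac14.
\]

For the third, let $x_1>X$ be the first critical point of $y$ after $X$. Since $e\geq1$ on $[X,x_1]$, \eqref{lam} gives
\begin{align*}
\lambda p^2&\geq\int_X^{x_1}(y''^2+2y^2)\geq\int_X^{x_1}\big(\tfrac12y''^2-2yy''\big)\\
&=\int_X^{x_1}\big(\tfrac12y''^2+2y'^2\big)\geq-2\int_X^{x_1}y'y''=p^2.
\end{align*}
Thus $\lambda\geq1$ and $p\leq1/\sqrt2$. By \eqref{G}, $|pG_2|\leq\frac12$, and so $2W(1+pG_2)\leq4(pG_2)^2$. Comparing $e$ with $1+pG_2(\cdot-X)$ on $[X,\infty)$, and using \eqref{square}, we find
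\[
\int_X^\infty\big(y''^2+\beta y'^2+\tfrac12(1+e)^2y^2\big)=2J_{[X,\infty)}(e)\leq\mu_2p^2.
\]
Let $\kappa\in(0,2]$ be such that $(1+e)^2\geq2\kappa^2$ on $[X,\infty)$. By \eqref{square}, $f=y''+\mu_\kappa y'+\kappa y$ satisfies $\int_X^\infty f^2\leq(\mu_2-\mu_\kappa)p^2$. The function $w=y-pG_\kappa(\cdot-X)$ has $w(X)=w'(X)=0$, and
\[
(w'^2+\kappa w^2)'=2w'f-2\mu_\kappa w'^2\leq\frac{f^2}{2\mu_\kappa}.
\]
Since $\mu_2/\mu_\kappa\leq\sqrt{2/\kappa}$, we deduce from \eqref{G} that on $[X,\infty)$
\begin{equation}\label{boot}
-\frac1{20}-\theta_\kappa\leq\frac{\sqrt\kappa}{p}\,y\leq1+\theta_\kappa,\qquad\theta_\kappa:=\Big(\frac{\sqrt{2/\kappa}-1}{2}\Big)^{1/2}.
\end{equation}

We apply \eqref{boot} twice. Since $e>0$, we may take $\kappa=0.7$, for which $\theta_\kappa<0.59$. This gives $e\geq1-0.64\sqrt{5/7}>0.45$ on $[X,\infty)$. By \eqref{K}, $K\geq0.8$, and hence $p\leq1/\sqrt{3.2}<0.56$. We may now take $\kappa=1$, for which $\theta_\kappa<0.46$. We obtain
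\[
\frac1{\sqrt2}<1-0.56\cdot0.51\leq e\leq1+0.56\cdot1.46<2,
\]
which proves \eqref{claim}.
\end{proof}

\begin{proof}[Uniqueness]
Let $e,\tilde e\in F$ vanish at $0$, and label them so that the corresponding points satisfy $\tilde X\leq X$. The difference $h=e-\tilde e$ solves $h''''-\beta h''+qh=0$, where $q=e^2+e\tilde e+\tilde e^2-1$. Since $h(0)=h''(0)=0$,
\begin{equation}\label{zero}
\int_0^\infty\big(h''^2+\beta h'^2+qh^2\big)=0.
\end{equation}
As $e'(0)>0$, the functions $\phi=h/e$ and $\psi=h^2/e$ are smooth on $[0,\infty)$, and $\psi(0)=0$. On $(0,X)$, where $e''\leq0$, we have the Picone inequalities
\[
h''^2-e''\psi''=(2e'\phi'+e\phi'')^2-2ee''\phi'^2\geq0,\qquad h'^2-e'\psi'=e^2\phi'^2\geq0.
\]
Testing the equation of $e$ with $\psi$, we get
\begin{equation}\label{picone}
\int_0^X\big(h''^2+\beta h'^2+qh^2\big)\geq\int_0^X(e\tilde e+\tilde e^2)h^2+(e''\psi'+g\psi)(X).
\end{equation}
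If $X=\infty$, the boundary term vanishes, and \eqref{zero} gives $h=0$ on $(0,\infty)$.

If $X<\infty$, set $\kappa=1/\sqrt2$, $\mu=\mu_\kappa$ and $s=\lambda p$. By \eqref{claim} and \eqref{K}, we have $s\leq\kappa$ and $K\leq\sqrt6<2\mu^2$. Hence $Kp=sK/\lambda\leq s\sqrt{K/2}\leq s\mu$, and at $X$
\[
e''\psi'+g\psi=-s(2hh'-ph^2)-Kph^2\geq-2shh'-s\mu h^2.
\]
By \eqref{claim}, applied to both $e$ and $\tilde e$, we have $q\geq\frac12=\kappa^2$ on $[X,\infty)$. Combining \eqref{square}, \eqref{zero} and \eqref{picone}, we arrive at
\[
0\geq\int_0^X(e\tilde e+\tilde e^2)h^2+\big(\mu h'^2+2(\kappa-s)hh'+\mu(\kappa-s)h^2\big)(X).
\]
The last quadratic form is nonnegative, because $0\leq\kappa-s\leq\mu^2$. Thus $h=0$ on $(0,X)$.

In both cases, uniqueness for the Cauchy problem gives $e=\tilde e$ on $\R$.
\end{proof}

\end{document}
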